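\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Roman{maincor}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\ph}{\varphi}
\newcommand{\piN}{\pi^{\mathrm N}}
\newcommand{\piL}{\pi^{\mathrm{loc}}}
\newcommand{\piE}{\pi^{\textup{\'et}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
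\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hl}{H}

\begin{document}

\title[Infinitesimal torsors and abelianity]{Infinitesimal torsors and the abelianity problem\\ for varieties with trivial canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F35, 14G17, 14J32, 14L15}
\keywords{Nori fundamental group scheme, infinitesimal torsor, Calabi--Yau variety, Albanese variety}

\begin{abstract}
Let $X$ be a smooth projective non-uniruled variety with numerically trivial canonical class over an algebraically closed field of characteristic $p>0$. We prove that the local fundamental group scheme of $X$ is an extension of that of its Albanese variety by a finite group scheme. We also prove that the Nori fundamental group scheme of $X$ is virtually abelian, or finite, as soon as the \'etale fundamental group is. No ordinarity is assumed, and there is no restriction on $p$ or on the dimension.
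\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety whose canonical class is numerically trivial. By the Beauville--Bogomolov decomposition \cite{B}, a finite \'etale cover of $X$ is the product of an abelian variety and a simply connected variety. So the fundamental group of $X$ is virtually abelian, and up to finite groups it comes from an Albanese variety. In characteristic $p>0$ the \'etale fundamental group $\piE(X)$ is conjectured to be virtually abelian as well (see \cite[\S1.3]{PZ}).

In characteristic $p$, however, \'etale covers are only part of the finite torsors over $X$. All of them together are classified by Nori's fundamental group scheme $\piN(X)$ \cite{N1}. The torsors under infinitesimal group schemes are classified by its quotient $\piL(X)$, the \emph{local fundamental group scheme} \cite{MS}. The abelianity problem therefore has an infinitesimal half. Is $\piL(X)$ accounted for by the Albanese variety, up to a finite group scheme? Can a simply connected Calabi--Yau variety carry an infinite tower of nontrivial torsors?

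For $F$-split varieties the answer is known. Li and Liu \cite{LL} show that $\piL(X)$ is then the diagonalizable group scheme with character group $\Pic(X)[p^\infty]$. Vial \cite{V} proves that the regular locus of a globally $F$-regular projective variety has a finite Nori fundamental group scheme. In both papers the splitting forces the group schemes to be linearly reductive. Without a splitting this fails already for supersingular elliptic curves. Here we answer the questions for all non-uniruled varieties with numerically trivial canonical class.

Let $k$ be an algebraically closed field of characteristic $p>0$. We say that a smooth connected projective variety $X$ over $k$ \emph{satisfies $(\star)$} if one of the following holds:
\begin{itemize}
\item[(a)] $K_X\equiv 0$ and $X$ is not uniruled;
\item[(b)] $K_X\equiv 0$ and $X$ is quasi-$F$-split in the sense of \cite{Y};
\item[(c)] $X$ is $F$-split.
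\end{itemize}
Case (b) includes the Calabi--Yau varieties of finite Artin--Mazur height \cite{Y}. Each of the three conditions passes to connected finite \'etale covers.

\begin{mainthm}\label{thmI}
Let $X$ satisfy $(\star)$. Then the homomorphism
\[
\piL(X)\longrightarrow \piL(\Alb X)
\]
is surjective with finite kernel. In particular, there is one integer $e$ such that $F^{e*}E$ is a pullback from $\Alb X$ for every vector bundle $E$ which is trivialized by some power of the Frobenius $F$.
\end{mainthm}

The identity component $\piN(X)^0$ can be much larger than $\piL(X)$, since $\piE(X)$ acts on it (Example \ref{example}). The next theorem deals with the whole of $\piN(X)$. We call a profinite group scheme \emph{virtually abelian} if it has a commutative subgroup scheme of finite index.

\begin{mainthm}\label{thmII}
Let $X$ satisfy $(\star)$.
\begin{enumerate}
\item The quotient of $\piN(X)^0$ by a finite normal subgroup scheme is nilpotent of class at most $\dim X$.
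\item The group scheme $\piN(X)$ is virtually abelian if and only if $\piE(X)$ is. In this case there is a connected finite \'etale cover $X'\to X$ such that $\piN(X')\to\piN(\Alb X')$ is surjective with finite kernel.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{corI}
Let $X$ satisfy $(\star)$ and assume that $\piE(X)$ is finite. Then $\piN(X)$ is finite and equal to the $S$-fundamental group scheme of $X$. Moreover, let $Y_m\to\cdots\to Y_1\to Y_0=X$ be a tower of torsors under finite group schemes with $\Hl^0(Y_i,\sO_{Y_i})=k$ for all $i$. Then the degree of $Y_m\to X$ divides the order of $\piN(X)$.
\end{maincor}

Thus for these varieties the abelianity problem for $\piN(X)$ is equivalent to the conjecture for $\piE(X)$. We do not prove that conjecture, and we treat uniruled varieties only under (b) or (c). In case (c), Theorem \ref{thmI} follows from \cite{LL}.

The proof regards the Frobenius of $\piN(X)$ as an endomorphism which contracts the identity component. Condition $(\star)$ implies that its image has index at most $p^{\dim X}$. This is the group scheme analogue of a totally disconnected contraction group, and we adapt an argument of Gl\"ockner and Willis \cite{GW} to find a nontrivial subgroup all of whose Frobenius images are normal. Conjugation on this subgroup defines $F$-divided vector bundles on $X$. We show that they are \'etale trivial by studying Frobenius pullback on their closure in the moduli space, a method introduced by Esnault and Mehta \cite{EM}. This produces central subgroups, which we then compare with the Albanese variety.

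Section 1 fixes notation and states the results we quote. Section 2 bounds the index of the image of Frobenius. Section 3 treats $F$-divided bundles, and Section 4 constructs the central subgroups. The two theorems and the corollary are proved in Section 5. The last section contains an example.

\section{Notation and Preliminaries}

\subsection{Notation}
Throughout, $X$ is a smooth connected projective variety of dimension $n$ over $k$, with a base point $x$. Degrees of sheaves are taken with respect to a fixed ample divisor $H$, and $F$ is the absolute Frobenius. We write $\pi=\piN(X,x)$ and $\Pi=\piL(X,x)$. The group scheme $\Pi$ is the largest pro-infinitesimal quotient of $\pi$. The Albanese morphism is $a\colon X\to A$, with $a(x)=0$.

A \emph{subgroup} of a profinite group scheme $G$ is a closed subgroup scheme. A subgroup $S$ is \emph{open} if it contains the kernel of a finite quotient of $G$. Equivalently, the indices of the images of $S$ in the finite quotients of $G$ are bounded, and their maximum is the index $[G:S]$.

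We denote the absolute Frobenius of $G$ by $\ph$. It is the relative Frobenius homomorphism $G\to G^{(p)}$ followed by a semilinear isomorphism $G^{(p)}\to G$. Hence images and inverse images of subgroups under $\ph$ are subgroups, and the isomorphism theorems apply to $\ph$ as they do to an endomorphism. It commutes with all homomorphisms, so $\ph S\subseteq S$ for every subgroup $S$. We use the following facts freely.
\begin{itemize}
\item We have $G=G^0\rtimes G_{\red}$ and $\ph G=\ph G^0\rtimes G_{\red}$. So $[G:\ph G]=[G^0:\ph G^0]$ is infinite or a power of $p$.
\item If $\ph G$ is open, then so is every $\ph^eG$, and the same holds for every quotient of $G$.
\item If $G$ is pro-infinitesimal, then each open subgroup contains some $\ph^eG$, and $\bigcap_e\ph^eG=1$. If in addition $\ph$ is injective, then $G$ has no nontrivial finite subgroup.
\end{itemize}

We fix a finitely generated subfield $k_0\subseteq k$ over which $X$, $x$, $A$, $a$ and $(\Pic^0_X)_{\red}$ are defined, and put $\Sigma=\Aut(k/k_0)$. This group acts on the isomorphism classes of vector bundles on $X$, and it acts on $\pi$ by semilinear automorphisms. The kernels of the maps from $\pi$ to $\Pi$, $\piN(A)$ and $\piL(A)$ are $\Sigma$-stable.

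\subsection{Preliminaries}
We identify essentially finite vector bundles with finite-dimensional representations of $\pi$ \cite{N1}. A bundle is \emph{$F$-trivial} if some $F^{e*}E$ is trivial, and \emph{\'etale trivial} if a finite \'etale cover trivializes it. These bundles are the representations of $\Pi$ and of $\pi/\pi^0=\piE(X)$ respectively \cite{MS,EHS}.

\begin{thm}\label{known}
The following hold.
\begin{enumerate}
\item \textup{(\cite{BdS})} A vector bundle on $X$ is essentially finite if and only if it is trivialized by a finite surjective morphism.
\item \textup{(\cite[Theorem I, Corollary I]{ABETZ})} Let $Y_0$ be a proper $k$-scheme which has a Nori fundamental group scheme, and let $Y\to Y_0$ be a torsor under a finite group scheme $G$ with $\Hl^0(Y,\sO_Y)=k$. Then $Y$ has a Nori fundamental group scheme, and $1\to\piN(Y)\to\piN(Y_0)\to G\to1$ is exact. If $X'\to X$ is a connected finite \'etale cover, then $\piN(X')$ is the inverse image of $\piE(X')$ in $\piN(X)$.
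\item \textup{(\cite{N2}, \cite{A}; see also \cite{L2})} We have $\piN(A)=\varprojlim_m A[m]$. The homomorphism from the largest commutative quotient of $\pi$ to $\piN(A)$ is surjective with finite kernel.
\end{enumerate}
\end{thm}

By (1), $E$ is essentially finite if $F^*E$ is. An extension of essentially finite bundles is also essentially finite, because on a projective variety in characteristic $p$ every class in $\Hl^1(\sO)$ is killed by a finite cover.

By (3), $\piL(A)=\piN(A)^0=\varprojlim_m A[p^m]^0$, and the largest commutative quotient of $\Pi$ maps onto it with finite kernel. Multiplication by $p$ is injective on $\piN(A)$ and factors through Frobenius. So $\ph$ is injective on $\piN(A)$ and on $\piL(A)$.

\begin{rmk}\label{twist}
The matrix coefficients of $F^{e*}E$ are the $p^e$-th powers of those of $E$. In other words, $F^{e*}$ is restriction to $\ph^e\pi$ followed by pullback along the semilinear surjection $\ph^e\colon\pi\to\ph^e\pi$. Thus $F^{e*}E\simeq F^{e*}E'$ if and only if $E$ and $E'$ are isomorphic on $\ph^e\pi$. Likewise, the subquotients of $F^{e*}E$ correspond to those of $E|_{\ph^e\pi}$.
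\end{rmk}

\begin{lem}\label{quotients}
Let $\sA$ be a torsion-free quotient of an essentially finite bundle $E$. Then $\deg\sA\geq0$, and if $\deg \sA=0$ then $\sA$ is an essentially finite bundle. In particular, irreducible essentially finite bundles are slope stable.
\end{lem}

\begin{proof}
The bundle $E$ is trivialized by a morphism $h\colon X'\to X$ composed of a connected finite \'etale cover and a power of Frobenius. As $h$ is flat, $h^*\sA$ is a torsion-free quotient of a trivial bundle. Its Pl\"ucker coordinates are sections of $\det h^*\sA$, not all zero, so $\deg\sA\geq0$. If the degree is zero, these sections are proportional. Then the kernel of $h^*E\to h^*\sA$ agrees generically with a constant subbundle, and the two are equal because both are saturated. So $h^*\sA$ is trivial, and Theorem \ref{known}(1) applies.
\end{proof}

\begin{lem}\label{sigma}
Let $B$ be an abelian variety over $k_0$. There is $\sigma\in\Sigma$ such that each power $\sigma^j$, $j\geq1$, fixes only finitely many points of $B(k)[p^\infty]$.
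\end{lem}

\begin{proof}
Extend $B$ to an abelian scheme of constant $p$-rank over a normal scheme $S$ of finite type over $\mathbb F_p$ with function field $k_0$. Each $B[p^m]$ is then radicial over a finite \'etale group scheme over $S$ \cite[II, 4.8]{Me}. So $\Sigma$ acts on $B(k)[p^\infty]$ through $\piE(S)$. Let $\sigma$ lift a Frobenius element at a closed point $s$ with residue field $\mathbb F_q$. The fixed points of $\sigma^j$ are identified with the finite group $B_s(\mathbb F_{q^j})[p^\infty]$.
\end{proof}

\section{The image of Frobenius in the Nori fundamental group scheme}

Condition $(\star)$ enters through the next lemma. In case (a) the argument is the standard one for quotients by foliations (compare \cite{L3}).

\begin{lem}\label{hurwitz}
If $X$ satisfies $(\star)$, then every coherent $\sO_X$-subalgebra $\sA\subseteq F_*\sO_X$ has $\deg\sA\leq0$.
\end{lem}

\begin{proof}
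We may replace $\sA$ by its saturation. Then $\sA=f_*\sO_Y$, where $f\colon Y\to X$ is the normalization of $X$ in a subfield of $k(X)^{1/p}$. Duality gives $\sA^\vee=f_*\sO_Y(K_Y-f^*K_X)$. Taking degrees, we obtain
\[
-2\deg\sA=(K_Y-f^*K_X)\cdot(f^*H)^{n-1}.
\]

In case (a), suppose that $\deg\sA>0$. Then $K_Y$ is negative on a general complete intersection curve, which lies in the smooth locus of $Y$. By the Miyaoka--Mori theorem \cite[II.5.8]{K}, $Y$ is uniruled. Hence so is $X$, a contradiction.

In cases (b) and (c) there is, by definition, a $W_m\sO_X$-linear map $s\colon F_*W_m\sO_X\to\sO_X$ with $s(1)=1$, where $m=1$ in case (c). It is nonzero on the submodule $W_m\sA$. The Verschiebung filtration of this submodule has graded pieces $(f\circ F^i)_*\sO_Y$ for $0\leq i<m$. So for some $i<m$ there is a nonzero map $(f\circ F^i)_*\sO_Y\to\sO_X$. By duality, $K_Y-p^if^*K_X$ is linearly equivalent to an effective divisor. Since $K_X\equiv0$ or $i=0$, the displayed number is nonnegative.
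\end{proof}

\begin{lem}\label{injective}
Let $X$ satisfy $(\star)$. Let $G$ be a finite quotient of $\pi$ with torsor $P\to X$, let $S\subseteq G$ be a subgroup, and let $f\colon P/S\to X$ be the associated cover. Then every homomorphism of $\sO_X$-algebras $f_*\sO_{P/S}\to F_*\sO_X$ is injective.
\end{lem}

\begin{proof}
The source is the essentially finite bundle given by the representation $\sO(G/S)$. By Lemmas \ref{quotients} and \ref{hurwitz}, the image has degree zero and is essentially finite. It therefore corresponds to a nonzero $G$-equivariant quotient algebra of $\sO(G/S)$. The only nonempty $G$-stable closed subscheme of $G/S$ is $G/S$ itself.
\end{proof}

\begin{prop}\label{index}
If $X$ satisfies $(\star)$, then $\ph\pi$ is open in $\pi$, of index at most $p^n$.
\end{prop}

\begin{proof}
Let $G$ be a finite quotient of $\pi$ with torsor $P$. The Frobenius of $P$ is equivariant for $\ph\colon G\to G$. So it induces a morphism $X=P/G\to P/\ph G$ which lifts $F\colon X\to X$. By Lemma \ref{injective}, $[G:\ph G]$ is at most the rank $p^n$ of $F_*\sO_X$.
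\end{proof}

The same lemma controls the Albanese morphism. For $F$-split varieties the following statement is due to Ejiri \cite{E}, and for surjectivity when $-K_X$ is nef see \cite{EP}.

\begin{prop}\label{albanese}
If $X$ satisfies $(\star)$, then $a\colon X\to A$ is surjective and $a_*\sO_X=\sO_A$.
\end{prop}

\begin{proof}
Put $q=\dim A$ and $P=X\times_{A,F}A$. By Theorem \ref{known}(3), the projection $f\colon P\to X$ is the torsor of a finite quotient of $\pi$. The morphism $(F,a)\colon X\to P$ lifts $F$, so $f_*\sO_P\to F_*\sO_X$ is injective by Lemma \ref{injective}. The algebra $f_*\sO_P$ has degree zero. By Lemma \ref{hurwitz} it agrees in codimension one with its saturation, which is its normalization. Hence $P$ is an integral variety, smooth over $k$ in codimension one.

If $t_1,\dots,t_q$ are \'etale coordinates on an open subset of $A$, then $P$ is given there by the equations $u_i^p=a^*t_i$. By the Jacobian criterion, $P$ is smooth exactly over the points of $X$ where the forms $a^*dt_i$ are independent. So $a$ is smooth at all points of codimension at most one, and in particular it is surjective.

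Let $X\to A_1\to A$ be the Stein factorization. Each point of codimension one of $A_1$ is the image of a point of codimension one of $X$. Therefore $A_1\to A$ is unramified in codimension one, and it is \'etale by purity of the branch locus. Then $A_1$ is an abelian variety, and $A_1=A$ by the universal property of $a$.
\end{proof}

\section{\texorpdfstring{$F$}{F}-divided essentially finite bundles}

In this section and the next we assume only that $\ph\pi$ is open in $\pi$. An \emph{$F$-divided sequence} is a sequence $(E_e)_{e\geq0}$ of vector bundles with $F^*E_{e+1}\simeq E_e$.

Fix $r\geq1$. Let $M$ be the moduli space of Gieseker semistable sheaves on $X$ with the Hilbert polynomial of $\sO_X^{\oplus r}$. It is projective, it is a good quotient of an open subscheme $Q$ of a Quot scheme, and its $k$-points are the $S$-equivalence classes \cite{L1}. Consider the points of $Q$ where the sheaf is not locally free or has a Frobenius pullback which is not semistable. They form a closed invariant subset. Let $M^\circ\subseteq M$ be the complement of its image, which is open. Pulling back the universal sheaf by the absolute Frobenius of $X\times Q$, we obtain a $k$-morphism
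\[
V\colon M^\circ\longrightarrow M,\qquad [E]\longmapsto[F^*E].
\]

An essentially finite bundle has numerically trivial Chern classes. By Lemma \ref{quotients} it is Gieseker semistable, and its stable factors are its irreducible constituents. We call a $k$-point of $M$ \emph{finite} if it is the class of an essentially finite bundle. All sheaves in such a class are iterated extensions of the same constituents, so they are all essentially finite. Hence finite points lie in $M^\circ$, and $V$ maps them to finite points.

\begin{lem}\label{fibres}
The fibre of $V$ over a finite point is a finite set of finite points.
\end{lem}

\begin{proof}
Let $z$ be finite and $V([E])=z$ with $E$ polystable. Then $F^*E$ is essentially finite, hence so is $E$. By Remark \ref{twist}, the constituents of $E|_{\ph\pi}$ belong to a finite list determined by $z$. By Frobenius reciprocity, each irreducible summand of $E$ embeds in $\Ind_{\ph\pi}^{\pi}\tau$ for some $\tau$ in this list. These induced representations are finite-dimensional because $\ph\pi$ is open. So there are finitely many possibilities for $E$.
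\end{proof}

\begin{lem}\label{irreducible}
Let $(E_e)_{e\geq0}$ be an $F$-divided sequence of irreducible $F$-trivial bundles of rank $r$ with trivial determinants. Then $r=1$.
\end{lem}

\begin{proof}
Suppose that $r>1$. Extend the sequence to all $e\in\Z$ by Frobenius pullback, and put $z_e=[E_e]\in M$. For $e\ll0$, the point $z_e$ is the class $o$ of the trivial bundle. The points $z_e$ with $e\geq0$ are pairwise distinct, since an $F$-trivial bundle which is isomorphic to one of its Frobenius pullbacks is trivial.

We have $V(z_{e+1})=z_e$ for all $e$. So $V$ induces a dominant rational self-map of the closure of $\{z_e\}$, and it permutes the irreducible components of this closure. Choose a component $Z$ of positive dimension, with its reduced structure. Choose $m\geq1$ such that $W=V^m$ maps $Z$ dominantly to itself. Every dense open subset of $Z$ contains points $z_e$ with $e$ arbitrarily large. Following the $W$-orbit of one of them, we see that $o\in Z$ and that there is a finite point $z\in Z$ with
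\begin{equation}\label{tail}
z\neq o,\qquad W(z)=W(o)=o.
\end{equation}
The determinant morphism $M\to\Pic_X$ is trivial on $Z$.

\emph{The map $W|_Z$ is purely inseparable.} Let $\delta$ be its separable degree. Fix $j\geq1$ and put $i=mj$. Choose an open normal subgroup $U$ of $\Pi$ contained in $\ph^i\Pi$, and then choose $b$ with $\ph^b\Pi\subseteq U$. There is $e\geq b$ such that $z_e$ has at least $\delta^j$ preimages in $Z$ under $W^j$.

Let $[E']$ be one of these preimages. By Lemma \ref{fibres}, $E'$ is essentially finite. Since $E_e$ is stable, $F^{i*}E'\simeq E_e\simeq F^{i*}E_{e+i}$. So $E'$ is $F$-trivial, and by Remark \ref{twist} it is isomorphic to $E_{e+i}$ on $U$. Moreover $E_{e+i}|_U$ is irreducible, because $F^{b*}E_{e+i}=E_{e+i-b}$ is irreducible. By Schur's lemma, $L=\Hom_U(E_{e+i},E')$ is a character of $\Pi$, and $E'\simeq E_{e+i}\otimes L$. Comparing determinants shows that $L^{r}$ is trivial. Thus $\delta^j\leq\#\Pic(X)[r]$ for all $j$, and $\delta=1$.

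\emph{Conclusion.} Let $\nu\colon Z'\to Z$ be the normalization. The map $W$ lifts to a morphism $W'$ to $Z'$, defined on the inverse image of the domain of $W$. By Lemma \ref{fibres}, all points above finite points lie in the quasi-finite locus of $W'$. Since $Z'$ is normal and $W'$ is purely inseparable, Zariski's main theorem shows that $W'$ is injective on this locus. It maps the finite set $\nu^{-1}(o)$ into itself, hence onto itself. By \eqref{tail}, a point above $z$ is also mapped into $\nu^{-1}(o)$. This contradicts injectivity.
\end{proof}

\begin{prop}\label{rigidity}
Let $(E_e)_{e\geq0}$ be an $F$-divided sequence of essentially finite bundles whose isomorphism classes are fixed by $\Sigma$. Then every $E_e$ is \'etale trivial.
\end{prop}

\begin{proof}
Some Frobenius pullback of $E_0$ is trivialized by a connected finite \'etale cover $X'$, and on $X'$ all the $E_e$ are $F$-trivial. By Theorem \ref{known}(2), $\piN(X')^0=\pi^0$, so the assumption of this section holds for $X'$. We replace $X$ by $X'$ and enlarge $k_0$. We may thus assume that the $E_e$ are $F$-trivial, and we show that they are trivial. Let $r$ be their rank.

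The length of the representation $E_e$ does not increase with $e$. After dropping finitely many terms we may assume that it is constant. Then $F^*$ maps the constituents of $E_{e+1}$ onto those of $E_e$. So every constituent of every $E_e$ belongs to an $F$-divided sequence $(I_e)$ in which $I_e$ is a constituent of $E_e$.

Apply Lemma \ref{sigma} to $(\Pic^0_X)_{\red}$. The torsion of the N\'eron--Severi group is finite, so $\sigma^{r!}$ fixes only finitely many line bundles of $p$-power order. It fixes each $\det I_e$, because $\sigma$ permutes the constituents of $E_e$. Hence one power $p^c$ kills all the $\det I_e$, and $\det I_e=(\det I_{e+c})^{p^c}$ is trivial. By Lemma \ref{irreducible}, $I_e\simeq\sO_X$. Thus every $E_e$ is an iterated extension of copies of $\sO_X$.

Put $b=\dim\Hl^1(X,\sO_X)$. A class in $\Hl^1(X,\sO_X)$ which is killed by a power of Frobenius is killed by $F^b$. So an $F$-trivial extension of $\sO_X$ by a trivial bundle is split by $F^{b*}$. By induction on the rank, $F^{br*}$ trivializes every $F$-trivial iterated extension of $r$ copies of $\sO_X$. Therefore $E_e=F^{br*}E_{e+br}$ is trivial.
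\end{proof}

\section{Central subgroups}

We begin with two lemmas on profinite group schemes.

\begin{lem}\label{radical}
Let $G$ be a profinite group scheme with $\ph G$ open. Then $R(G)=\Ker(\ph^e)$ is independent of $e\gg0$ and finite, and $\ph$ is injective on $G/R(G)$.
\end{lem}

\begin{proof}
Put $R_e=\Ker(\ph)\cap\ph^eG$. This is the kernel of the surjection $\ph\colon\ph^eG\to\ph^{e+1}G$. Hence
\[
[\ph^{e+1}G:\ph^{e+2}G]=[\ph^eG:R_e\cdot\ph^{e+1}G]\leq[\ph^eG:\ph^{e+1}G],
\]
with equality if and only if $R_e=R_{e+1}$. So $R_e$ is constant from some $e_0$ on. We have $\bigcap_eR_e=1$, because the image of $\ph^eG$ in a given finite quotient is \'etale for $e\gg0$. Thus $\ph$ is injective on $\ph^{e_0}G$. It follows that $\Ker(\ph^e)=\Ker(\ph^{e_0})$ for $e\geq e_0$. This kernel meets the open subgroup $\ph^{e_0}G$ trivially, so it is finite. Finally $\ph^{-1}R(G)=R(G)$, which gives the last claim.
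\end{proof}

The proof that $N\neq1$ in the next lemma is modelled on the construction of compact normal subgroups of contraction groups in \cite{GW}.

\begin{lem}\label{core}
Let $\Gamma$ be a profinite group scheme on which $\ph$ is injective. Let $C\neq1$ be a normal pro-infinitesimal subgroup such that $\ph C$ is open in $C$. Then there is a largest subgroup $N\subseteq C$ such that $\ph^eN$ is normal in $\Gamma$ for all $e\geq0$. It is nontrivial, and $\ph N$ is open in $N$.
\end{lem}

\begin{proof}
The subgroup $\ph^eC$ is open in $C$, so it contains $C\cap U$ for some open normal subgroup $U$ of $\Gamma$. Hence there is a largest normal subgroup of $\Gamma$ contained in $\ph^eC$, and it is open in $C$. Write it as $\ph^eN_e$. Then $N_e$ is open in $C$, and it is the largest subgroup of $C$ whose image under $\ph^e$ is normal in $\Gamma$.

If $\ph^{e+1}S$ is normal, then so is $\ph^eS=\ph^{-1}(\ph^{e+1}S)$. Thus $N_{e+1}\subseteq N_e$, and $N=\bigcap_eN_e$ is the required largest subgroup.

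Suppose that $N=1$. The $N_e$ decrease and $\ph C$ is open in $C$, so $N_e\subseteq\ph C$ for some $e$. Write $N_e=\ph S$ with $S\subseteq C$. Then $\ph^{e+1}S$ is normal, so $S\subseteq N_{e+1}\subseteq N_e$. This gives $N_e\subseteq\ph N_e$, and hence $N_e\subseteq\bigcap_j\ph^jC=1$. As $N_e$ is open, $C$ is finite and therefore trivial, a contradiction.

It remains to bound $[N:\ph N]$. Put
\[
c=[C:\ph C],\qquad M_e=N\cap\ph^eC,\qquad b_e=[N:M_e],\qquad a_e=[N:\ph N\cdot M_e].
\]
Since $\ph$ is injective, $b_e\leq[C:\ph^eC]=c^e$ and $\ph N\cap M_e=\ph M_{e-1}$ for $e\geq1$. As $\ph N$ is normal,
\[
[\ph N\cdot M_e:M_e]=[\ph N:\ph M_{e-1}]=b_{e-1}.
\]
So $b_e=a_eb_{e-1}$, and $a_1\cdots a_e\leq c^e$ for all $e$. The sequence $(a_e)$ is nondecreasing, hence $a_e\leq c$ for all $e$. Every open subgroup of $N$ contains some $M_e$. Therefore the image of $\ph N$ in every finite quotient of $N$ has index at most $c$.
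\end{proof}

\begin{defn}
A quotient $\Gamma$ of $\pi$ is \emph{admissible} if its kernel is $\Sigma$-stable and $\ph$ is injective on $\Gamma$. Its \emph{width} is $w(\Gamma)=[\Gamma:\ph\Gamma]$. An \emph{invariant subgroup} of $\Gamma$ is a subgroup which is normal, $\Sigma$-stable and pro-infinitesimal.
\end{defn}

\begin{lem}\label{saturation}
Let $N\neq1$ be an invariant subgroup of an admissible quotient $\Gamma$. Then $N^s=\ph^{-e}N$ is independent of $e\gg0$ and is an invariant subgroup. The quotient $\Gamma/N^s$ is admissible, and $w(\Gamma/N^s)<w(\Gamma)$. If $N\subseteq C$ and $\Gamma/C$ is admissible, then $N^s\subseteq C$.
\end{lem}

\begin{proof}
The subgroup $N^s$ is the inverse image of $R(\Gamma/N)$. So it is invariant and $\Gamma/N^s$ is admissible, by Lemma \ref{radical}. We have $w(\Gamma/N^s)=[\Gamma:N^s\cdot\ph\Gamma]$. If this were equal to $w(\Gamma)$, then $N^s\subseteq\ph\Gamma$, so $N^s=\ph(\ph^{-1}N^s)=\ph N^s$. This forces $N^s=1$, a contradiction. The last claim holds because $\ph^{-1}C=C$.
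\end{proof}

\begin{prop}\label{central}
Let $\Gamma$ be admissible, and let $C\neq1$ be an invariant subgroup with $\Gamma/C$ admissible. Then $C$ contains an invariant subgroup $C_1\neq1$ which is centralized by $\Gamma^0$, such that $\Gamma/C_1$ is admissible and $w(\Gamma/C_1)<w(\Gamma)$.
\end{prop}

\begin{proof}
From $\ph^{-1}C=C$ we get $\ph C=C\cap\ph\Gamma$, which is open in $C$. Let $N$ be the subgroup given by Lemma \ref{core}. It is $\Sigma$-stable by its maximality.

Fix $j\geq1$. The group scheme $\Gamma$ acts by conjugation on the finite group schemes
\[
Q_e=\ph^eN/\ph^{e+j}N,\qquad e\geq0.
\]
Let $E_e$ be the essentially finite bundle given by the representation $\sO(Q_e)$. Its class is fixed by $\Sigma$. The map $\ph$ induces a semilinear isomorphism $Q_e\to Q_{e+1}$ which is equivariant for $\ph\colon\Gamma\to\Gamma$. So, in corresponding bases, the matrix coefficients of $\sO(Q_e)$ are the $p$-th powers of those of $\sO(Q_{e+1})$. This means that $F^*E_{e+1}\simeq E_e$.

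By Proposition \ref{rigidity}, $\Gamma^0$ acts trivially on $Q_0=N/\ph^jN$. As $j$ is arbitrary, $\Gamma^0$ centralizes $N$. Put $C_1=N^s=\ph^{-e}N$. The commutator map $\Gamma^0\times C_1\to\Gamma$ becomes trivial after composition with the injection $\ph^e$, so it is trivial. The other claims follow from Lemma \ref{saturation}.
\end{proof}

\begin{prop}\label{minimal}
Let $\Lambda$ be $\pi$ or $\Pi$. Let $T$ be an admissible quotient of $\Lambda$ such that $\Ker(\Lambda\to T)$ is pro-infinitesimal and infinite. Then $\Lambda\to T$ factors through an admissible quotient $\Gamma$ of $\Lambda$ such that $C=\Ker(\Gamma\to T)$ has the following properties:
\begin{enumerate}
\item $C$ is infinite and has no nontrivial finite subgroup;
\item $\Gamma^0$ centralizes $C$, and in particular $C$ is commutative;
\item every nontrivial invariant subgroup of $\Gamma$ contained in $C$ is open in $C$.
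\end{enumerate}
\end{prop}

\begin{proof}
Consider the admissible quotients $\Gamma$ of $\Lambda$ through which $\Lambda\to T$ factors and for which $C\neq1$. By Lemma \ref{radical}, $\Lambda/R(\Lambda)$ is one of them. Choose one of minimal width. Property (1) holds because $\ph$ is injective on $C$. By minimality, the subgroup $C_1$ of Proposition \ref{central} equals $C$, which gives (2). If $N\subseteq C$ is a nontrivial invariant subgroup, then minimality and Lemma \ref{saturation} give $N^s=C$. So $N$ contains some $\ph^eC$, which is open in $C$.
\end{proof}

\section{The kernel of the Albanese homomorphism}

The next proposition excludes central extensions of Heisenberg type.

\begin{prop}\label{commutator}
Let $g\colon X\to B$ be a surjective pointed morphism to an abelian variety, and let $T$ be a quotient of $\piN(B)$. Let $1\to C\to\Gamma\to T\to1$ be a central extension of profinite group schemes such that $\piN(X)\to T$ lifts to $\Gamma$. Then the commutator pairing $\beta\colon T\times T\to C$ is killed by some integer $d\geq1$.
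\end{prop}

\begin{proof}
Let $Z\subseteq X$ be the closure of a closed point of the generic fibre of $g$, and let $d$ be the degree of that point. There is an open subset $U\subseteq B$, with complement of codimension at least two, over which $h\colon Z_U\to U$ is finite and flat of degree $d$.

For a finite commutative group scheme $C_0$, the kernel of
\[
h^*\colon\Hl^2_{\mathrm{fppf}}(U,C_0)\longrightarrow\Hl^2_{\mathrm{fppf}}(Z_U,C_0)
\]
is killed by $d$. Indeed, $C_0$ is the kernel of a surjection $G_0\to G_1$ of smooth commutative affine groups \cite[2.2.1]{Be}. So its flat cohomology is the \'etale hypercohomology of the complex $[G_0\to G_1]$. The functor $h_*$ is exact on \'etale sheaves. There are trace maps $h_*G_{i,Z_U}\to G_{i,U}$, functorial in $G_i$, whose composition with restriction is multiplication by $d$ \cite[XVII, 6.3]{SGA4}.

Now let $G$ be a finite quotient of $\Gamma$, let $C_0\subseteq G$ be the image of $C$, and put $\bar G=G/C_0$. The surjection $\piN(B)\to\bar G$ defines a $\bar G$-torsor $P$ over $B$. Let $\xi\in\Hl^2_{\mathrm{fppf}}(B,C_0)$ be the obstruction to lifting $P$ to a $G$-torsor. By hypothesis $g^*\xi=0$. Hence $h^*(\xi|_U)=0$ and $d\xi|_U=0$.

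Let $G'$ be the pushout of $G$ along $d\colon C_0\to C_0$. The obstruction to lifting $P$ to $G'$ is $d\xi$, so $P|_U$ lifts to a $G'$-torsor. On a regular scheme, removing a closed subset of codimension at least two does not change the category of torsors under a finite flat group scheme (\cite[Lemme 2]{MB}, \cite{Ma}). So $P$ lifts over $B$, and $\piN(B)\to\bar G$ lifts to $G'$. Then $G'$ is generated by its central subgroup $C_0$ and the image of the commutative group scheme $\piN(B)$, so it is commutative. The commutator pairing of $G'$ is the $d$-th power of that of $G$. Since $d$ does not depend on $G$, we get $\beta^d=1$.
\end{proof}

From now on $X$ satisfies $(\star)$. By Proposition \ref{index}, the results of Sections 3 and 4 apply.

\begin{proof}[Proof of Theorem \ref{thmI}]
Put $T=\piL(A)$. By Theorem \ref{known}(3) it is an admissible quotient of $\Pi$. Suppose that $K=\Ker(\Pi\to T)$ is infinite, and take $\Gamma$ and $C$ as in Proposition \ref{minimal}. Here $\Gamma=\Gamma^0$, so $C$ is central.

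By Propositions \ref{albanese} and \ref{commutator}, the commutator pairing is killed by some $d\geq1$. So the inverse image of $dT$ in $\Gamma$ is commutative. It is open, because $T/dT=A[d]^0$, and hence it contains some $\ph^e\Gamma$. As $\ph$ is injective, $\Gamma$ is commutative. By Theorem \ref{known}(3), $C$ is then finite, a contradiction.

Thus $K$ is finite, and $\ph^eK=1$ for some $e$. By Remark \ref{twist}, $K$ acts trivially on $F^{e*}E$ for every representation $E$ of $\Pi$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}]
(1) The subgroup $R(\pi)\subseteq\pi^0$ is finite, and $\Gamma=\pi/R(\pi)$ is admissible of width at most $p^n$. If $\Gamma^0\neq1$, apply Proposition \ref{central} with $C=\Gamma^0$. It gives a central subgroup $C_1$ of $\Gamma^0$ such that $\Gamma/C_1$ is admissible of smaller width. Repeat this with $\Gamma/C_1$. Widths are powers of $p$, so the identity component becomes trivial after at most $n$ steps.

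(2) If $\pi$ is virtually abelian, then so is its quotient $\piE(X)$. Conversely, assume that $\piE(X)$ is virtually abelian. It is enough to find the cover $X'$. Indeed, $\piN(X')$ is open in $\pi$, and an open subgroup of $\piN(X')$ which meets the finite kernel trivially is commutative.

After replacing $X$ by a finite \'etale cover, $\piE(X)$ is abelian. It then maps with finite kernel to the torsion-free group $\piE(A)$. After a further cover it is torsion-free. For this new $X$ and its Albanese variety $A$ we have
\[
\Delta:=\piE(X)=\piE(A).
\]
So the kernel of the surjection $\pi\to T:=\piN(A)$ is pro-infinitesimal. We show that it is finite. Suppose not, and take $\Gamma$ and $C$ as in Proposition \ref{minimal}. The conjugation action on $C$ factors through $\Gamma/\Gamma^0=\Delta$.

We write $C$ additively. If the invariant subgroup $C[p]$ is nontrivial, then it is open, so $pC$ is finite and hence zero. Thus either $pC=0$ or $C[p]=0$.

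\emph{The case $pC=0$.} Frobenius is injective on $C$, and its composition with the Verschiebung is $p$. So the Verschiebung of $C$ is zero. The functor $\Hom(-,\Ga)$ is an anti-equivalence from commutative affine group schemes with zero Verschiebung to $k[F]$-modules \cite[IV, \S3, 6.7]{DG}. Therefore $D=\Hom(C,\Ga)$ is nonzero and $F$ is surjective on $D$. Each element of $D$ is killed by a power of $F$, because $C$ is pro-infinitesimal.

Let $\tilde A\to A$ be the universal $T$-torsor. It is the limit of $A$ under the multiplication maps, so $\Hl^1(\tilde A,\sO)=0$. Put $\tilde X=X\times_A\tilde A$ and $\sR=R^1a_*\sO_X$. The $\Gamma$-torsor $Y\to X$ is a $C$-torsor over $\tilde X$, and $\Hl^0(Y,\sO_Y)=k$ since $\Gamma$ is a quotient of $\pi$. Pushing out this $C$-torsor along elements of $D$ gives the first of the two maps
\[
D\longrightarrow\Hl^1(\tilde X,\sO)\longrightarrow\Hl^0(\tilde A,\sR|_{\tilde A}).
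\]
Both commute with Frobenius. The first is injective: a trivialization of the pushout along $f\in D$ is a function $u$ on $Y$ with $u(yc)=u(y)+f(c)$, and $u$ must be constant. The second is injective by the Leray spectral sequence, flat base change and Proposition \ref{albanese}.

The group scheme $\Gamma^0$ centralizes $C$ and surjects onto $T^0$, so the image of $D$ consists of $T^0$-invariant sections. By descent, $D$ embeds in the sections of $\sR$ over $\tilde A/T^0$, which is a limit of finite \'etale covers of $A$.

The kernels of the $\sO_A$-linear maps $F^e\colon\sR\to F^e_*\sR$ form an increasing sequence of coherent subsheaves of $\sR$. This sequence is constant from some $e_0$ on, and its formation commutes with \'etale base change. Hence $F^{e_0}D=0$. Since $F$ is surjective on $D$, we get $D=0$, a contradiction.

\emph{The case $C[p]=0$.} Now $pC$ is a nontrivial invariant subgroup, so it is open in $C$. The finite group schemes $C/p^mC$ therefore form a $p$-divisible group, and $C$ is their inverse limit. So $\End(C)$ is a free $\Z_p$-module of finite rank. Conjugation gives a continuous homomorphism $\rho\colon\Delta\to\End(C)^\times$, compatible with the actions of $\Sigma$.

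Let $\sA\subseteq\End(C)$ be the commutative $\Z_p$-algebra generated by $\rho(\Delta)$. The $\Z_p$-algebra homomorphisms $\sA\to\overline{\Q}_p$ give finitely many continuous characters $\chi$ of $\Delta$, which are permuted by $\Sigma$. We claim that they have finite order. Write $\Delta=\Delta_p\times\Delta_{p'}$, where $\Delta_p=\varprojlim A(k)[p^m]$ and $\Delta_{p'}$ has order prime to $p$. Each $\chi$ takes values in the units of a finite extension of $\Q_p$, so $\chi(\Delta_{p'})$ is finite. Apply Lemma \ref{sigma} to $A$, and choose $j\geq1$ such that $\sigma^j$ fixes every $\chi$. Then each $\chi$ is trivial on $(\sigma^j-1)\Delta_p$. This subgroup is open in $\Delta_p$, because $\sigma^j-1$ has finite kernel on $A(k)[p^\infty]$. The claim follows.

Choose $m\geq1$ such that every $\chi$ is trivial on $\Delta'=m\Delta$. The ideal $I\subseteq\sA$ generated by the elements $\rho(\gamma)-1$, $\gamma\in\Delta'$, is then nilpotent. The subgroup $IC$ is invariant. If it were nontrivial, it would be open in $C$ and would contain some $p^sC$. Then $I^tC\supseteq p^{st}C\neq0$ for all $t$, which is absurd. So $\Delta'$ acts trivially on $C$.

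Let $A_1\to A$ be the \'etale isogeny defined by $\Delta'$, put $X_1=X\times_AA_1$, and let $\Gamma_1\subseteq\Gamma$ be the inverse image of $\Delta'$. By Theorem \ref{known}(2), $\Gamma_1$ is a quotient of $\piN(X_1)$ and a central extension of $\piN(A_1)$ by $C$. Multiplication by any $d\geq1$ is injective on $C$, so Proposition \ref{commutator} shows that $\Gamma_1$ is commutative. Since $\piE(X_1)=\piE(A_1)$, the surjection $\Alb X_1\to A_1$ is an isogeny, and it is injective on Nori fundamental group schemes. Theorem \ref{known}(3) for $X_1$ now shows that $C$ is finite, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corI}]
Let $X'$ be as in Theorem \ref{thmII}(2). Since $\piE(X')$ is finite, $\Alb X'=0$. So $\piN(X')$ is finite, and hence so is $\piN(X)$.

On a simply connected smooth projective variety, every numerically flat bundle is essentially finite \cite[\S8]{L2}. Apply this to the universal \'etale cover of $X$. By Theorem \ref{known}(1), the same then holds on $X$. Thus the $S$-fundamental group scheme, whose representations are the numerically flat bundles, equals $\piN(X)$.

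For the tower, Theorem \ref{known}(2) shows by induction that $\piN(Y_i)$ is a subgroup of $\piN(X)$ whose index is the degree of $Y_i\to X$.
\end{proof}

\section{An example}

Every finite diagonalizable group scheme of $p$-power order occurs as the kernel in Theorem \ref{thmI}, for an $F$-split variety with trivial canonical bundle \cite[Theorem 1.2]{LL}. Igusa's surface shows that the kernel need not be diagonalizable in general, and that the cover in Theorem \ref{thmII}(2) is needed.

\begin{ex}\label{example}
Let $p=2$. Let $E$ be an ordinary elliptic curve with a point $t$ of order two, and let $E'$ be a supersingular elliptic curve. Let $X$ be the quotient of $E\times E'$ by the free involution $(u,v)\mapsto(u+t,-v)$. Then $X$ satisfies (a), and $\Alb X=E/\langle t\rangle$.

By Theorem \ref{known}, $\pi^0=\piL(E)\times\piL(E')$. The group $\piE(X)$ acts on it through $\Z/2$, whose generator acts by $(1,-1)$. The largest pro-infinitesimal quotient of $\pi$ is the group scheme of coinvariants, so
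\[
\piL(X)=\piL(E)\times E'[2].
\]
The \'etale isogeny $E\to\Alb X$ induces an isomorphism on $\piL$. Hence the kernel in Theorem \ref{thmI} is the unipotent group scheme $E'[2]$. On the other hand, the kernel of $\piN(X)\to\piN(\Alb X)$ contains $\piL(E')$ and is infinite.
\end{ex}

\end{document}
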